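# Exact laws for inferring rotations with a bosonic Josephson junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotation slows down tunneling in a two-dimensional double well. Roy and Alon recently proposed to infer the rotation frequency $\Omega$ from this effect, using curves fitted to simulations. We treat the same Hamiltonian analytically, with no semiclassical or two-mode approximation. For a class of centered traps containing theirs, we prove that the Rabi period $T$ increases strictly with $|\Omega|$ up to the deconfinement frequency $|\Omega|=1$. For their trap we show that
$$1.1<T\exp\!\left[-\frac{4(1+\Omega^2)}{(1-\Omega^2)^2}\right]<9.5$$
throughout this range. For a trap with displacement $S$ and orientation $\theta$, the survival probability and the depletion depend only on $\Omega^2$ and $S\cos\theta$, at any interaction strength. The Rabi period decreases strictly with $S|\cos\theta|$. We then give closed formulas that recover $\Omega$, including its sign, together with $S$ and $\theta$ from density images. They hold for any particle number and interaction strength and contain no fitted constant. For a centered trap, a further formula reconstructs an arbitrarily fast rotation ramp.

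## I. Introduction

Ultracold atoms respond to rotation much as charged particles respond to a magnetic field [1], which makes them candidates for compact gyroscopes. Trapped Sagnac interferometers have been demonstrated [2]. Recent proposals use Josephson modes of a toroidal superfluid [3], strongly interacting bosons on a ring [4], and vortex NOON states [5].

The bosonic Josephson junction [6] offers a simpler geometry. Simulations show that rotation lengthens its tunneling period and eventually causes self-trapping [7,8]. Roy and Alon [8] built an inference scheme on this observation. They fitted the period by $\exp(17.9\,\Omega)$ in the range $\Omega\le0.28$. They fitted the self-trapped fraction by an exponential in the displacement and a Gaussian in the orientation. Each curve yields one parameter when the others are known. Whether the period determines the rotation uniquely, and which law it follows, remained open.

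The difficulty is that rotation, like a magnetic field, gives tunneling paths complex weights. Rigorous results on magnetic double wells are asymptotic. They cover weak fields [9] and deep radial wells [10]. For nonradial wells there are lower bounds on the splitting that hold generically or on average [11], and examples in which it vanishes exactly [12]. For rotating hard-wall traps, the ground-state energy is known not to exceed its value at rest [13]. None of these results controls the splitting of the trap in Ref. [8], whose barrier is only $1.5$ oscillator quanta high.

In this work we settle both questions for the Rabi period, that is, the tunneling period of noninteracting bosons. We prove strict monotonicity in the rotation frequency and determine the period up to explicit constants. To our knowledge, these are the first nonasymptotic results of either kind for a rotating double well. For interacting bosons, we identify what the survival probability and depletion cannot reveal, and we recover all three parameters from the density instead.

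The main new observation is that, in suitable variables, rotation raises every off-diagonal entry of a Gaussian covariance and leaves the diagonal fixed. The tools we combine with it are established ones. Exchanging a transverse coordinate with its momentum is a known way to make a magnetic Hamiltonian real; see Ref. [14]. Correlation inequalities have been applied to mass gaps, spin-boson models and Schrödinger operators [15,16]. We also use Gaussian interpolation [17] and the coupling method for spectral gaps [18].

Section II defines the model. Section III presents the laws for the period. Section IV treats inference with interacting bosons, and Sec. V treats time-dependent rotation. Section VI concludes. The results of Sec. III are proved in Appendices A–D.

## II. System and setup

We set $\hbar$, the mass and the transverse trap frequency to one. The coordinates are attached to the trap, with $x$ along the tunneling axis. The trap center lies at $\mathbf R=(S\cos\theta,-S\sin\theta)$ relative to the rotation axis. The Hamiltonian is $H=\sum_jh_j+\sum_{i<j}W(\mathbf r_i-\mathbf r_j)$, where
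$$h=\frac{\mathbf p^2}{2}+\frac{x^2+y^2}{2}-w(x)-\Omega\big[(x+R_x)p_y-(y+R_y)p_x\big],\qquad|\Omega|<1.\tag{1}$$
The pair potential $W$ is radial and smooth, and both $W$ and $\nabla W$ are bounded. Its sign and strength are arbitrary.

We call the trap *admissible* if $w$ is even and convex, and $f=w'$ is Lipschitz, not identically zero, and bounded, $|f|\le a$. Convexity means that the longitudinal curvature of the trap nowhere exceeds the transverse one. The double well of Ref. [8] corresponds to
$$w(x)=2|x|-2+2\left(\tfrac12-|x|\right)_+^2,\tag{2}$$
where $(z)_+=\max(z,0)$. Here $f=4x$ for $|x|\le\frac12$ and $f=2\,\mathrm{sgn}\,x$ otherwise, so this trap is admissible with $a=2$.

As in Ref. [8], the bosons start in the ground state of the left well, obtained by replacing $w$ with $-2x-2$. We assume this state to be nondegenerate. The double well is opened at $t=0$.

Let $E_0$ and $E_1$ be the two lowest eigenvalues of $h$. The splitting is $\Delta=E_1-E_0$ and the Rabi period is $T=2\pi/\Delta$. We write $\psi_0$ for the ground state of $h$ and $\Pi$ for the projector on the level $E_1$, and we define the transition matrix element $f_{01}=\|\Pi f\psi_0\|$.

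## III. Tunneling in the rotating frame

Up to a constant, $h$ is unitarily equivalent to the real operator (Appendix A)
$$h=\sum_\pm\frac{\omega_\pm}{2}\left(-\partial_\pm^2+u_\pm^2\right)-w(x)-\varepsilon x,\qquad x=\frac{u_++u_-}{\sqrt2},\tag{3}$$
where $\partial_\pm=\partial/\partial u_\pm$, $\omega_\pm=1\pm\Omega$ and $\varepsilon=\Omega^2S\cos\theta$. In the ground state of the two oscillators alone, the imaginary-time covariance of $x$ is
$$C(\tau)=\tfrac12e^{-|\tau|}\cosh\Omega\tau.\tag{4}$$
Rotation leaves $C(0)$ unchanged and increases $C(\tau)$ at every other time. The tunneling coordinate therefore keeps its sign for longer. The following results make this precise.

### A. Trap centered on the rotation axis

Let $S=0$ and define
$$G(\Omega)=\frac{1+\Omega^2}{(1-\Omega^2)^2}.\tag{5}$$

**Result 1.** *For every admissible trap, $T$ is even in $\Omega$ and strictly increasing on $[0,1)$. Moreover, $f_{01}>0$, and for almost every $\Omega\in(0,1)$,*
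$$\frac{d\ln T}{d\Omega}\ \ge\ f_{01}^2\,\frac{dG}{d\Omega}.\tag{6}$$

A measured Rabi period thus corresponds to exactly one value of $|\Omega|$. The vanishing of tunneling found for other magnetic double wells [12] cannot occur in this class.

**Result 2.** *For every admissible trap with $a\ge3/2$,*
$$T\le\frac{2\pi^2\,\mathrm{erfi}(a\sqrt G)}{1-|\Omega|}.\tag{7}$$
*For the trap (2) and all $|\Omega|<1$,*
$$1.1\,e^{4G(\Omega)}<T(\Omega)<9.5\,e^{4G(\Omega)}.\tag{8}$$

The factor $e^{-4G}$ is the overlap of the ground states of the two separate rotating wells. Such overlaps are familiar from approximate treatments of double quantum dots [19]. Equation (8) shows that the overlap gives the true splitting, up to bounded factors, at every rotation frequency.

The denominator of $G$ comes from the centrifugal shift of the minima to $\pm2/(1-\Omega^2)$. The numerator comes from the Coriolis force, which Ref. [8] regarded as negligible. It supplies one third of the quadratic term in $4G=4+12\Omega^2+\dots$. Near deconfinement, Eq. (8) gives $\ln T=2(1-|\Omega|)^{-2}+O(1)$. An exponential in $\Omega$ can therefore describe the Rabi period only within a limited window.

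The proof also fixes the ground-state angular momentum $\ell=\langle\psi_0|l_z|\psi_0\rangle$ of the trap (2). For $\Omega\ge0$,
$$\ell\le\frac{4\Omega}{(1-\Omega^2)^2},\qquad\int_0^1\left[\frac{4\Omega}{(1-\Omega^2)^2}-\ell\right]d\Omega<0.038.\tag{9}$$

We can compare these laws with the simulations of Ref. [8]. The comparison is only indicative, because the simulations include a weak interaction.

- The reported period at rest is $132.4\approx2.42\,e^4$, which lies within the bounds (8).
- Keeping this prefactor, $132.4\,e^{4(G-1)}$ equals $175.3$ at $\Omega=0.15$. The reported period there is about $175$.
- At $\Omega=0.25$, the bound in Eq. (9) equals $1.14$. The published fit for the time-averaged angular momentum gives $1.16$.

### B. Trap displaced from the axis and reoriented

**Result 3.** *(a) For any $N$ and $W$, and at all times, the joint distribution of $x_1,\dots,x_N$ and the natural occupations depend on $(\Omega,S,\theta)$ only through $\Omega^2$ and $S\cos\theta$.*

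*(b) For the trap (2) and fixed $0<|\Omega|<1$, the Rabi period is a strictly decreasing function of $S|\cos\theta|$.*

Part (a) extends to all orientations the mapping to a tilted trap derived in Ref. [8] for $\theta=0$. It shows that the coincidence observed there between $\theta=90^\circ$ and $S=0$ is exact. It also shows that the survival probability and the depletion can never separate $S$ from $\theta$, or give the sense of rotation. By part (b), the period does determine $S|\cos\theta|$ once $|\Omega|$ is known.

## IV. Many-body inference from density images

The missing information is in the transverse motion. From the density $\rho$ in the co-rotating frame, form
$$Z=X+iY=\frac1N\int(x+iy)\rho\,d^2r,\qquad F=\frac1N\int f(x)\rho\,d^2r.$$
Let $P=P_x+iP_y$ be the momentum per particle and $R=Se^{-i\theta}$. Pair forces cancel in the total momentum, so Ehrenfest's theorem gives
$$\dot Z=P-i\Omega(Z+R),\qquad\dot P=-Z+F-i\Omega P.\tag{10}$$
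These equations hold for both the many-body and the mean-field dynamics, and also when $\Omega$ depends on time. The first contains $P_y=\dot Y+\Omega(X+R_x)$, which underlies the nearly linear momentum signal of Ref. [8]. Eliminating $P$ gives
$$A\equiv\ddot Z+Z-F=\Omega^2(Z+R)-2i\Omega\dot Z-i\dot\Omega(Z+R).\tag{11}$$
The quantity $A$ involves only the density and the known trap. This is the principle of a vibratory gyroscope, with the tunneling current as the drive.

Write $[Z]=Z(t)-Z(0)$, and likewise for other quantities.

**Result 4.** *Let $\Omega$ be constant, and suppose the center of mass does not stay at rest. Then, for any $N$ and $W$, there are times at which $\mathrm{Re}([Z]^*[\dot Z])\ne0$. At each such time,*
$$\Omega=-\frac{\mathrm{Im}([Z]^*[A])}{2\,\mathrm{Re}([Z]^*[\dot Z])},\qquad Se^{-i\theta}=\frac{A+2i\Omega\dot Z}{\Omega^2}-Z.\tag{12}$$
*The second formula requires $\Omega\neq0$.*

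To see this, subtract Eq. (11) at time $0$ from Eq. (11) at time $t$. This gives $[A]=\Omega^2[Z]-2i\Omega[\dot Z]$. Multiplying by $[Z]^*$ and taking the imaginary part yields the first formula. The second is Eq. (11) solved for $R$. The initial state is stationary before the quench, so $\dot Z(0)=0$. The denominator is therefore $d|[Z]|^2/dt$, which vanishes identically only if $Z$ is constant.

The data need not be differentiated in practice. The difference $[\,\cdot\,]$ can be replaced by integration against a smooth, compactly supported weight of zero mean, and the derivatives can then be moved onto the weight.

This readout is also better suited to slow rotation than the survival probability. The imaginary part of Eq. (11) gives
$$Y(t)-Y(0)=-\frac{2\Omega}{\nu}\int_0^t\sin[\nu(t-t')]\,\dot X(t')\,dt',\qquad\nu=\sqrt{1-\Omega^2}.\tag{13}$$
At $\Omega=0$ the transverse center of mass separates and stays in its oscillator ground state. Its variance is then $1/(2N)$ for every $W$. Error propagation for $n$ ideal images gives the resolution
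$$\delta\Omega=\left(2\sqrt{2Nn}\,\left|\int_0^t\sin(t-t')\dot X(t')\,dt'\right|\right)^{-1}.\tag{14}$$
By Result 3(a), the survival probability has no term linear in $\Omega$. The smallest rotation it can resolve decreases at best as $n^{-1/4}$, compared with $n^{-1/2}$ in Eq. (14).

## V. Time-dependent rotation

Reference [8] also considered a centered trap that is set into rotation from rest, and inferred the final frequency for slow ramps. Equation (11) gives the entire ramp.

For $R=0$, the two expressions for $A$ yield
$$\mathrm{Im}(Z^*A)=\frac{d}{dt}(X\dot Y-Y\dot X)+YF=-\frac{d}{dt}\left(\Omega|Z|^2\right).$$
Integrating with $\Omega(0)=0$ and $\dot Z(0)=0$, we find
$$\Omega(t)=\frac{Y\dot X-X\dot Y-\int_0^tYF\,dt'}{X^2+Y^2}\tag{15}$$
whenever $Z(t)\ne0$. This holds for any differentiable ramp, any switching time, and any $N$ and $W$.

## VI. Conclusions and outlook

The Rabi period of the centered junction determines $|\Omega|$ uniquely. For the trap of Ref. [8] it follows $\exp[4(1+\Omega^2)/(1-\Omega^2)^2]$ up to explicit constants. For interacting bosons, the survival probability and depletion carry only $\Omega^2$ and $S\cos\theta$, whereas the density determines $\Omega$, $S$ and $\theta$ together.

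Two limitations remain. First, the statements about the period concern noninteracting bosons; repulsion falls outside the ferromagnetic structure used in their proofs. Second, the constants in Eq. (8) are too far apart to replace a calibration of the period at small $\Omega$. Equations (12) and (15) have neither limitation, but they require imaging the small transverse displacement. Proving monotonicity of the interacting Josephson period is a natural next problem.

## Appendix A: Mapping to a ferromagnet

**1. Reduction to Eq. (3).** Write Eq. (1) as
$$h=\tfrac12\big(p_x+\Omega(y+R_y)\big)^2+\tfrac12\big(p_y-\Omega(x+R_x)\big)^2+\tfrac12|\mathbf r|^2-w-\tfrac12\Omega^2|\mathbf r+\mathbf R|^2.$$
Shifting $y$ by $\Omega^2R_y/(1-\Omega^2)$ removes the term linear in $y$ from the potential. A linear phase then removes the constants in the two kinetic terms. Up to a constant, what remains is
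$$\tfrac12\mathbf p^2+\tfrac12|\mathbf r|^2-w-\varepsilon x-\Omega l_z.$$
The reflection $y\to-y$ reverses $\Omega$.

These one-body unitaries do not depend on $w$, so they apply to the initial trap as well. They preserve the interaction, the coordinates $x_j$ and the natural occupations. This proves Result 3(a) and the evenness of $T$. From now on $\Omega\ge0$.

Equation (3) follows on introducing $u_\pm=(x\mp p_y)/\sqrt2$, with conjugate momenta $(p_x\pm y)/\sqrt2$. With $c_\pm=(u_\pm+\partial_\pm)/\sqrt2$, we have $l_z=c_-^\dagger c_--c_+^\dagger c_+$.

The operator (3) has compact resolvent and a simple positive ground state. It is an analytic family of type (A) in $\Omega$ and in $\varepsilon$ [20], which justifies the parameter derivatives below.

**2. The ground state.** Write $\psi_0=e^{-|u|^2/2+\varphi(u)}$. By the Feynman–Kac formula, $e^\varphi$ is the normalized limit, as $L\to\infty$, of
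$$\mathbb E\exp\int_0^L\big(w(x_t)+\varepsilon x_t\big)dt,\qquad x_t=\frac{u_+e^{-\omega_+t}+u_-e^{-\omega_-t}}{\sqrt2}+\xi_t,$$
where the Gaussian noise $\xi$ does not depend on $u$. Hölder's inequality shows that $\varphi$ is convex. For $\varepsilon=0$, differentiation in $u$ gives
$$|\partial_\pm\varphi|\le\frac{a}{\sqrt2\,\omega_\pm},\qquad|\nabla\varphi|\le a\sqrt G.\tag{A1}$$
The commutator $[h,c_\pm]=-\omega_\pm c_\pm+(f+\varepsilon)/2$ gives
$$(h-E_0+\omega_\pm)c_\pm\psi_0=\tfrac12(f+\varepsilon)\psi_0=-(h-E_0-\omega_\pm)c_\pm^\dagger\psi_0.\tag{A2}$$
With averages taken in $\psi_0^2$, the variational principle reads
$$\Delta=\min_\Phi\frac{\sum_\pm\omega_\pm\langle(\partial_\pm\Phi)^2\rangle}{2\,\mathrm{Var}\,\Phi}.\tag{A3}$$

We claim that
$$\Delta<\omega_-.\tag{A4}$$
Convexity gives $\langle(\partial_-\ln\psi_0^2)^2\rangle=2-2\langle\partial_-^2\varphi\rangle\le2$. Hence $\mathrm{Var}\,u_-\ge\frac12$ by the Cramér–Rao inequality, and $\Phi=u_-$ gives $\Delta\le\omega_-$.

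In case of equality, $(u_--\langle u_-\rangle)\psi_0$ would be an eigenfunction with energy $E_0+\omega_-$. Since $(h-E_0)u_-\psi_0=\omega_-(u_--\partial_-\varphi)\psi_0$, the function $\partial_-\varphi$ would be constant. Then $c_-\psi_0\propto\psi_0$, and Eq. (A2) would make $f$ constant. This is excluded for an admissible trap.

**3. Ferromagnetic structure.** Let $q=(\omega_+u_--\omega_-u_+)/\sqrt{2\omega_+\omega_-}$. In the variables $(x,q)$, the oscillator part of Eq. (3) is
$$-\tfrac12\partial_x^2-\tfrac12\partial_q^2+\tfrac12(1+3\Omega^2)x^2+\tfrac12(1-\Omega^2)q^2-2\Omega\sqrt{1-\Omega^2}\,xq.$$
Its Trotter discretization is a Gaussian weight whose inverse covariance has nonpositive off-diagonal entries. Integrating out a variable takes a Schur complement, which preserves this property. So does passing to a nondegenerate limit.

The stationary oscillator process on a finite time grid is therefore a ferromagnet, whether we keep $(x,q)$ or $x$ alone. The covariance of $x$ is Eq. (4).

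On a grid of step $s$ in $[-L,L]$, the rest of the trap adds the single-site factors $e^{s(w(x_j)+\varepsilon x_j)}$. Taking $s\to0$ and then $L\to\infty$ gives the imaginary-time correlations in $\psi_0$. The first limit follows by dominated convergence, since $w$ grows at most linearly. The second follows because the ground state is simple and overlaps the oscillator vacuum.

**4. Coupling to the first excited level.** We adapt Simon's argument [15]. The FKG inequality [21] states that increasing functions of a ferromagnet have nonnegative covariance.

Let $\Xi=x+q$. Let $\Phi(x,q)$ be smooth and compactly supported, with partial derivatives bounded by one. Then $\Xi\pm\Phi$ are increasing. Apply FKG to $\Xi+\Phi$ at time $0$ and $\Xi-\Phi$ at time $t$. The cross terms cancel by time reflection, so
$$\mathrm{Cov}(\Phi_0,\Phi_t)\le\mathrm{Cov}(\Xi_0,\Xi_t).$$
Multiplying by $e^{\Delta t}$ and letting $t\to\infty$ gives $\|\Pi\Phi\psi_0\|\le\|\Pi\Xi\psi_0\|$. The vectors $\Phi\psi_0$ span a dense set, so $\Pi\Xi\psi_0\ne0$.

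If $\Pi f\psi_0$ vanished, Eqs. (A2) and (A4) would give $\Pi c_\pm\psi_0=\Pi c_\pm^\dagger\psi_0=0$, and hence $\Pi\Xi\psi_0=0$. Therefore $f_{01}>0$.

## Appendix B: Monotonicity of the period

**1. A differential inequality.** Let $\varepsilon=0$ and define
$$g(t)=\langle f\psi_0|e^{-|t|(h-E_0)}|f\psi_0\rangle,\qquad k(\tau)=\partial_\Omega C(\tau)=\tfrac12\tau e^{-\tau}\sinh\Omega\tau\quad(\tau\ge0).$$
We show that, for $t>0$,
$$\partial_\Omega g(t)\ge\int_0^\infty\!d\tau\,k(\tau)\int_0^t\!dt'\Big\{g(t'-\tfrac\tau2)\,g(t-t'-\tfrac\tau2)-g(t'+\tfrac\tau2)\,g(t-t'+\tfrac\tau2)\Big\}.\tag{B1}$$
The expression in braces is nonnegative, because $g$ decreases with $|t|$.

Work on a grid containing $0$ and $t$. Write $f_j=f(x_j)$, and let tildes denote an independent copy of the system. Ginibre's inequality [22] states that, for even single-site weights, every product of factors $f_j\pm\tilde f_j$ has nonnegative expectation.

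We recall the proof. Expand the couplings in powers of $(x_i+\tilde x_i)(x_j+\tilde x_j)$ and $(x_i-\tilde x_i)(x_j-\tilde x_j)$. All coefficients are nonnegative, and each term factorizes over sites. Since $f$ is odd and nondecreasing, $f(x)\pm f(\tilde x)$ has the sign of $x\pm\tilde x$. Each single-site integral then either has a nonnegative integrand or vanishes by one of the symmetries $(x,\tilde x)\to\pm(\tilde x,x)$.

Two factors give $\langle f_if_j\rangle\ge0$. The product $(f_1-\tilde f_1)(f_2+\tilde f_2)(f_3-\tilde f_3)(f_4+\tilde f_4)$, together with the same product with $2\leftrightarrow3$, gives for any four sites
$$\mathrm{Cov}(f_1f_4,f_2f_3)\ge\big|\langle f_1f_2\rangle\langle f_3f_4\rangle-\langle f_1f_3\rangle\langle f_2f_4\rangle\big|.\tag{B2}$$

For a centered Gaussian vector and $i\ne j$, one has $\partial\,\mathbb E\Phi/\partial C_{ij}=\mathbb E\,\partial_i\partial_j\Phi$ [17]. The diagonal of our covariance does not depend on $\Omega$. For $O=f(x_0)f(x_t)$ we therefore obtain
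$$\partial_\Omega\langle O\rangle=\sum_{i<j}k(t_j-t_i)\Big\{\langle\partial_i\partial_jO\rangle+s\langle f_j\partial_iO+f_i\partial_jO\rangle+s^2\,\mathrm{Cov}(O,f_if_j)\Big\}.$$
Each of the three terms is nonnegative:

- The first is nonnegative because $f'\ge0$.
- In the second, the even nonnegative factor $f'$ can be absorbed into a single-site weight, which leaves a two-point function.
- The third is nonnegative by Eq. (B2).

Keep only the third term, and only the pairs whose midpoint $t'$ lies in $(0,t)$. Apply Eq. (B2), integrate over an interval of $\Omega$, and take $s\to0$ and $L\to\infty$. Dominated convergence applies because $f$ is bounded and $k$ is integrable. This gives Eq. (B1) integrated over any interval of $\Omega$. The pointwise form follows by continuity.

**2. Proof of Result 1.** By parity $\langle f\rangle=0$, so $g(t)=f_{01}^2e^{-\Delta t}(1+o(1))$ as $t\to\infty$. At fixed $t'/t\in(0,1)$, the braces in Eq. (B1), divided by $g(t)$, tend to $2f_{01}^2\sinh\Delta\tau$.

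Divide Eq. (B1) by $t\,g(t)$, integrate over $\Omega$, and let $t\to\infty$. Fatou's lemma gives
$$\Delta(\Omega_1)-\Delta(\Omega_2)\ge\int_{\Omega_1}^{\Omega_2}\!d\Omega\;2f_{01}^2\int_0^\infty k(\tau)\sinh\Delta\tau\,d\tau\ge\int_{\Omega_1}^{\Omega_2}f_{01}^2\,\Delta\,G'\,d\Omega.$$
The last step uses $\sinh z\ge z$ and $2\int_0^\infty\tau C\,d\tau=G$. The integrand is positive for $\Omega>0$, so $\Delta$ decreases strictly. Differentiation gives Eq. (6).

**3. Proof of Result 3(b).** By parity we may take $\varepsilon\ge0$. We use the GHS inequality in the form of Ellis, Monroe and Newman [23]. It states that all third cumulants of a ferromagnet in nonnegative fields are nonpositive, provided each single-site potential is even, $C^1$ and confining, with a derivative that is convex on $[0,\infty)$.

For the trap (2), $f$ is concave on $[0,\infty)$, so the hypothesis holds. Hence $\mathrm{Cov}(\Xi_0,\Xi_t)$ is nonincreasing in $\varepsilon$. Its decay rate is $\Delta$ by Appendix A, so $\Delta$ is nondecreasing in $\varepsilon$.

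Suppose that $\Delta=\Delta_*$ on an interval. The eigenvalues form countably many real-analytic branches on the whole $\varepsilon$ axis [20]. One of them must then equal $E_0+\Delta_*$ identically. With Eq. (A4), this gives $\Delta\le\Delta_*<\omega_-$ for all $\varepsilon$.

Now displace the oscillators so as to absorb the term $(2+\varepsilon)x$. This shifts $x$ by $x_\varepsilon=(2+\varepsilon)/(1-\Omega^2)$. The remaining potential has modulus at most
$$4\left(\tfrac12-x-x_\varepsilon\right)_+\le\frac{x^2}{x_\varepsilon-\frac12}.$$
By the min–max principle, $\Delta\to\omega_-$ as $\varepsilon\to\infty$. This is a contradiction, so the monotonicity is strict.

## Appendix C: Upper bound on the period

**1. A Gaussian estimate.** For a parameter $b>0$, put
$$\gamma(x)=\frac{e^{-(x-b)^2}}{\sqrt\pi},\qquad\Gamma(x)=\int_x^\infty\gamma,\qquad K(x)=2\int_x^\infty\frac{\Gamma^2}{\gamma}.$$
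Let $Q=\frac12\,\mathrm{erfc}$, and let $D(z)=e^{-z^2}\int_0^ze^{y^2}dy$ be Dawson's integral. We use three standard facts, the first two from Sec. 7.1 of Ref. [24]:

- For $y>0$, $(2y+\sqrt2)^{-1}<\sqrt\pi\,e^{y^2}Q(y)<(2y)^{-1}$.
- The function $zD(z)$ peaks at the inflection point $z\approx1.502$ of $D$ and then decreases. Thus $zD(z)<0.643$ for all $z>0$, and $zD(z)<0.603$ for $z\ge2$.
- The Gaussian Poincaré inequality reads $\mathrm{Var}_\gamma\Phi\le\frac12\int\Phi'^2\gamma$.

We claim that
$$1+K(x)\le\frac{2D(b-x)}{\gamma(x)}=\pi\,\mathrm{erfi}(b-x)\qquad\text{if }b-x\ge\tfrac32.\tag{C1}$$
With $z=b-x$, the identity $Q(-y)=1-Q(y)$ gives
$$\pi\,\mathrm{erfi}\,z-K(x)=4\sqrt\pi\int_0^zQ(1-Q)e^{y^2}dy-2\sqrt\pi\int_z^\infty Q^2e^{y^2}dy.$$
By the first fact and $1-Q\ge\frac12$, the first term exceeds $\ln(1+3/\sqrt2)>1.13$. The second is less than $\frac29Q(\frac32)<0.01$. This proves Eq. (C1).

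**2. Coupling.** Let $\varepsilon=0$ and take $b=a\sqrt G$. By Eq. (A3), $\Delta\ge\omega_-\lambda_*$, where $\lambda_*$ is the spectral gap of the diffusion
$$du=(\nabla\varphi-u)\,dt+d\mathbf B.$$
This diffusion is reversible with respect to $\psi_0^2$.

Couple two copies by reflection [18]. By Eq. (A1), half their distance obeys $dz\le(b-z)\,dt+dB$ until they meet. They therefore meet no later than the time $\tau_0$ at which the process $dz=(b-z)\,dt+dB$ reaches zero.

The latter process is reversible with respect to $\gamma$. Let $\lambda$ be its lowest eigenvalue on $(0,\infty)$ with absorption at zero. If $\Phi$ vanishes on $(-\infty,0]$, the Poincaré and Cauchy–Schwarz inequalities give
$$\int\Phi^2\gamma=\mathrm{Var}_\gamma\Phi+\Big(\int_0^\infty\Phi'\,\Gamma\Big)^2\le\big(1+K(0)\big)\,\tfrac12\int\Phi'^2\gamma.$$
Hence $\lambda\ge1/(\pi\,\mathrm{erfi}\,b)$ by Eq. (C1).

The probability $\mathbb P_z(\tau_0>t)$ increases with $z$, and its integral against $\gamma$ is at most $e^{-\lambda t}$. It is therefore at most $e^{-\lambda t}/\Gamma(z)$.

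Let $\mathcal P_t$ be the semigroup of the two-dimensional diffusion. For bounded, compactly supported $\Phi$ of zero mean, the coupling gives
$$\langle\Phi\,\mathcal P_t\Phi\rangle=\big\langle\Phi\,\big(\mathcal P_t\Phi-\mathcal P_t\Phi(0)\big)\big\rangle=O(e^{-\lambda t}).$$
Such functions are dense among those of zero mean, so $\lambda_*\ge\lambda$ by the spectral theorem. This proves Eq. (7).

For $a=2$ we have $b\ge2$ and $\omega_-b=2\sqrt{1+\Omega^2}/(1+\Omega)\ge\sqrt2$. Therefore
$$T\le4\pi^{3/2}\,\frac{bD(b)}{\omega_-b}\,e^{4G}<9.5\,e^{4G}.$$

## Appendix D: Lower bound on the period

Consider the trap (2) with $\varepsilon=0$. In this appendix we take $b=2/(1-\Omega^2)\ge2$, so that $4G=2b^2-2b$. Define the susceptibility $\chi=\int_0^\infty g\,dt$. Since $g(t)\le4e^{-\Delta t}$,
$$T\ge\tfrac\pi2\,\chi.\tag{D1}$$

**1. Growth of the susceptibility.** Equation (A2) gives $\|c_\pm\psi_0\|^2=\frac14\int_0^\infty\tau e^{-\omega_\pm\tau}g\,d\tau$. Together with the Hellmann–Feynman theorem, this yields
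$$-E_0'=\ell=\int_0^\infty kg\,d\tau,\qquad\int_0^\infty k\,d\tau=\frac{\Omega}{(1-\Omega^2)^2}.\tag{D2}$$

Let $I(\tau)=\int_0^\tau g$ and $\bar k(\tau)=\int_\tau^\infty k$. Integrating the braces in Eq. (B1) over $0<t'<t<\infty$ gives
$$\big(\chi+I(\tfrac\tau2)\big)^2-\big(\chi-I(\tfrac\tau2)\big)^2=4\chi I(\tfrac\tau2)\ge2\chi I(\tau).$$
Hence $(\ln\chi)'\ge2\int_0^\infty\bar kg\,d\tau$.

The kernel $k$ is log-concave, so $\bar k/k$ is decreasing, as is $g$. Chebyshev's integral inequality for the measure $k\,d\tau$, together with $2\int\bar k=G'$, gives
$$(\ln\chi)'\ge\frac{G'}{\int k}\,\ell=(4b-2)\,\ell.$$

Replacing $w$ by the smaller function $2x-2$ gives displaced oscillators with ground-state energy $3-b$. Thus $E_0=3-b-\delta$ with $\delta\ge0$, and $\ell=b'+\delta'$. Integration by parts now yields
$$\ln\frac{\chi(\Omega)}{\chi(0)}\ge4G-4-6\,\delta|_{\Omega=0}-4\int_2^\infty\delta\,db.\tag{D3}$$

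**2. Bounds on $\delta$.** In terms of the Cartesian ladder operators, the oscillator part of $h$ equals
$$1+(1-\Omega^2)\,c_x^\dagger c_x+(c_y-i\Omega c_x)^\dagger(c_y-i\Omega c_x).$$
Dropping the last term gives $h\ge3-b+(2/b)h_b$, where
$$h_b=-\tfrac12\partial_x^2+\tfrac12(|x|-b)^2-\tfrac12-U(x),\qquad U=b\left(\tfrac12-|x|\right)_+^2.$$
Let $-d$ be the ground-state energy of $h_b$. Then $0\le\delta\le2d/b$, and $\delta=d$ at $\Omega=0$.

On $x\ge0$, write the normalized ground state of $h_b$ as $\eta\sqrt\gamma$. The one-dimensional form of Eq. (A1) gives $-2b\eta\le\eta'\le0$. The Schrödinger equation and evenness give
$$(\gamma\eta')'=2(d-U)\gamma\eta,\qquad\eta'(0)=-b\,\eta(0).$$

Put $\Gamma_0=\Gamma(0)>0.9976$ and $\bar\eta=\Gamma_0^{-1}\int_0^\infty\eta\gamma$. Integrating the equation from $x$ to infinity, and using that $\eta$ decreases, we get
$$0\le-\gamma\eta'\le2d\,\bar\eta\,\Gamma,\qquad\eta(x)-\bar\eta\le\frac1{\Gamma_0}\int_x^\infty(-\eta')\,\Gamma\le\frac{d\,\bar\eta\,K(x)}{\Gamma_0}.\tag{D4}$$

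Integrating the equation over the whole half-line gives $d\,\Gamma_0\bar\eta=\int\eta\,\mathrm d\mu$. Here $\mu$ consists of a point mass $b\gamma(0)/2$ at zero and the density $U\gamma$ on $[0,\frac12]$. Let $M_0=\int\mathrm d\mu$ and $M_1=\int K\,\mathrm d\mu$. Equation (D4) then implies
$$d\,(\Gamma_0-M_1/\Gamma_0)\le M_0.\tag{D5}$$

*The case $b=2$.* We have $\int_0^{1/2}(\frac12-x)^2e^{4x}dx=(e^2-5)/32$, so
$$M_0\le\frac{e^{-4}}{\sqrt\pi}\left(1+\frac{e^2-5}{16}\right)<0.01188.$$
Since $\mathrm{erfi}\,2=18.5648\ldots$, Eq. (C1) gives $K(0)<57.33$. Thus $M_1\le M_0K(0)<0.6811$, and Eq. (D5) yields
$$\delta|_{\Omega=0}=d<0.038.\tag{D6}$$
Equation (9) follows from Eqs. (D2) and (D6), using $g\le4$, $\ell=b'+\delta'$ and $\delta\ge0$.

*General $b\ge2$.* Since $\int_0^{1/2}U\,dx=b/24$, Eq. (C1) gives
$$M_0\le\frac b2\gamma(0)+\frac b{24}\gamma(\tfrac12),\qquad M_1\le0.643\left(1+\frac{b}{12(b-\frac12)}\right)<0.715.$$
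Equation (D5) then gives $d\le M_0/0.28$, and so $\delta\le\big(\gamma(0)+\gamma(\frac12)/12\big)/0.28$. Consequently,
$$\int_2^\infty\delta\,db\le\frac{Q(2)+Q(\frac32)/12}{0.28}<0.014.$$
With Eq. (D6), Eq. (D3) becomes
$$\chi(\Omega)\ge\chi(0)\,e^{4G-4.29}.\tag{D7}$$

**3. The susceptibility at rest.** At $\Omega=0$ the problem separates and $b=2$. Let $\psi$ be the ground state of $h_2$, and let $\zeta(x)=\sqrt{\gamma(x)}-\sqrt{\gamma(-x)}$. The Cauchy–Schwarz inequality gives
$$\chi(0)=\langle f\psi|(h_2+d)^{-1}|f\psi\rangle\ge\frac{\langle\zeta|f\psi\rangle^2}{\langle\zeta|h_2+d|\zeta\rangle}.$$

For $x>0$, we have $h_2\zeta=-U\zeta+4x\sqrt{\gamma(-x)}$. Also $\|\zeta\|^2\le2$. The denominator is therefore at most
$$8\int_0^\infty x\sqrt{\gamma(x)\gamma(-x)}\,dx+2d=4\gamma(0)+2d<0.118.$$

For the numerator, extend $\eta$ by a constant to $x<0$. The Poincaré inequality and Eq. (D4) give
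$$\tfrac12=\int_0^\infty\eta^2\gamma\le\bar\eta^2\big(1+d^2K(0)\big),$$
so $\bar\eta^2>0.46$. Equation (D4) also gives $\eta(0)<3.19\,\bar\eta$. Using $\min(2x,1)(1-e^{-4x})\ge1-(1-2x)_+-e^{-4x}$, we find
$$\langle\zeta|f\psi\rangle=4\int_0^\infty\min(2x,1)(1-e^{-4x})\,\eta\gamma\,dx\ge4\left\{\Gamma_0\bar\eta-\eta(0)\left(\frac{\gamma(\frac12)}4+\frac{e^{-4}}2\right)\right\}>3.68\,\bar\eta.$$

Hence $\chi(0)>3.68^2\times0.46/0.118>52$. Equations (D1) and (D7) now give
$$T>26\pi\,e^{-4.29}\,e^{4G}>1.1\,e^{4G},$$
which completes the proof of Result 2.
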